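\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,tikz,hyperref}

\newcommand{\cc}[2]{{\mathscr C}^{#1}_{#2}}
\newcommand{\pp}{{\mathscr P}}
\newcommand{\mm}{{\mathscr M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{\bf Unavoidable arrangements of pseudocircles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina, Ram\'irez-Alfons\'in, and Salazar proved that every large arrangement of pseudocircles contains a large subarrangement of one of three kinds. We give a short proof, in which the three kinds arise as the three ways to draw one pseudocircle between two others.
\end{abstract}

\maketitle

\section{Introduction}

An {\em arrangement of pseudocircles}, or just an {\em arrangement}, is a finite family of simple closed curves in the sphere such that any two have exactly two common points, both of them crossings, and no point lies on three curves. Two arrangements are {\em isomorphic} if they divide the sphere into isomorphic cell complexes.

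Figure~\ref{fig:three} shows the following three arrangements of pseudocircles $1,\ldots,m$.
\begin{itemize}
\item In $\cc1m$, pseudocircle $i$ is the unit circle whose centre has distance $2/3$ from the origin and polar angle $\theta_i=(2i-1)\pi/m$.
\item In $\cc2m$, it is the unit circle with centre $(i/m,0)$.
\item In $\cc3m$, it is the boundary of $([-i,2i]\times[-i,i])\cup([2i-1,2i]\times[0,m+1])$.
\end{itemize}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}
\foreach \n in {1,...,5} {\draw ({72*\n-36}:0.667) circle (1);}
\begin{scope}[xshift=3.8cm,scale=1.3]
\foreach \n in {1,...,5} {\draw ({\n/5},0) circle (1);}
\end{scope}
\begin{scope}[xshift=9cm,scale=0.28]
\foreach \n in {1,...,5}
{\draw (-\n,-\n)--(2*\n,-\n)--(2*\n,6)--(2*\n-1,6)--(2*\n-1,\n)--(-\n,\n)--cycle;}
\end{scope}
\end{tikzpicture}
\caption{From left to right, $\cc15$, $\cc25$, and $\cc35$.}
\label{fig:three}
\end{figure}

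\begin{theorem}[{\cite[Theorem 2]{MRS}}]\label{thm:main}
For every $m\ge1$ there is an $N$ such that any arrangement of at least $N$ pseudocircles contains an isomorphic copy of $\cc1m$, $\cc2m$, or $\cc3m$.
\end{theorem}

The proof in~\cite{MRS} treats two classes of arrangements separately. For one class it quotes a representation by pseudolines and the analogous theorem for pseudolines. For the other it relies on a case analysis of arrangements of size $5$. Altogether it applies Ramsey's theorem five times. The proof below treats all arrangements at once. It uses only elementary facts about plane graphs and one application of Ramsey's theorem, and it gives a better bound on $N$.

Several ingredients have precedents. The use of $K_5$ to find a point surrounded by many pseudocircles comes from Agarwal et al.~\cite{lenses}. Colouring triples by their crossing patterns is the method of Dobbins, Holmsen, and Hubard~\cite{DHH}, who classify the unavoidable systems of $x$-monotone paths; Lemma~\ref{lem:ramsey} is a counterpart of the two-crossing case of their result. Kyn\v{c}l, Medina, and Salazar~\cite{KMS} use such a colouring for closed curves that pairwise cross $k$ times. Their argument bounds the number of unavoidable arrangements, but does not identify them. Our point is that, after cutting the sphere along a suitable arc of one of the pseudocircles, the possible patterns can simply be read off.

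\section{Reducing Theorem~\ref{thm:main} to arrangements with a transversal}

A {\em transversal} of an arrangement is a simple arc that avoids the crossings of the arrangement and meets each pseudocircle exactly once, crossing it there. By Ramsey's theorem there is a least integer $r(m)$ such that, whenever the triples of a set of size $r(m)$ are coloured with eight colours, some subset of size $m$ has all its triples of one colour.

\begin{lemma}\label{lem:arc}
For $r\ge1$, every arrangement of size $120r+3$ has a subarrangement of size $r$ with a transversal.
\end{lemma}

\begin{lemma}\label{lem:ramsey}
For $m\ge3$, every arrangement of size $r(m)$ with a transversal contains an isomorphic copy of $\cc1m$, $\cc2m$, or $\cc3m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:arc} and~\ref{lem:ramsey}]
For $m\le2$ all arrangements of size $m$ are isomorphic. For $m\ge3$ take $N=120\,r(m)+3$.
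\end{proof}

We prove Lemma~\ref{lem:arc} now, and Lemma~\ref{lem:ramsey} in the next two sections. We start with a known fact (compare~\cite{lenses}; it also follows from the bound of~\cite{KLPS} on unions of discs).

\begin{observation}\label{obs:five}
In any arrangement of five pseudocircles in the plane, some crossing of two of them lies inside a third.
\end{observation}

\begin{proof}
Suppose not, and let $D_1,\ldots,D_5$ be the closed discs they bound. The other four pseudocircles meet $D_i$ in four disjoint arcs, which cut $D_i$ into five cells. Each lens $D_i\cap D_j$ is cut off by one of these arcs and contains no end of the other three. So four of the cells are lenses, and each of them is adjacent to the fifth cell $F_i$. The cells $F_1,\ldots,F_5$ and the ten lenses now form a subdivision of $K_5$ in the dual graph, which is planar. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
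Set aside one pseudocircle $C_0$, and let $\pp$ consist of the other $n=120r+2$. Take a point $p$ that lies on $C_0$ only, and regard $\pp$ as an arrangement in the plane, with $p$ at infinity.

By Observation~\ref{obs:five}, at least one of the ten triples in any $5$-subset of $\pp$ has a crossing of two of its members inside the third. By averaging, at least a tenth of all triples of $\pp$ have this property, that is, at least $\frac1{10}\binom n3=2r\cdot n(n-1)$ triples. As $\pp$ has $n(n-1)$ crossings, some crossing $v$ lies inside at least $2r$ pseudocircles of $\pp$.

Let $C_1$ be a pseudocircle through $v$, and let $w\in C_0\cap C_1$. Join $p$ to $w$ by an arc of $C_0$, and $w$ to $v$ by an arc of $C_1$. Each of the $2r$ pseudocircles avoids $w$ and separates $p$ from $v$, so it separates the ends of one of these two arcs. Hence one of the arcs, say $\gamma$, has its ends separated by $r$ pseudocircles. Since $\gamma$ is part of $C_0$ or $C_1$, it avoids their mutual crossings and crosses each of them at most twice. It also crosses each an odd number of times, and so exactly once.
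\end{proof}

\section{Intersection codes along a transversal}

A {\em marked} arrangement is an arrangement together with a directed transversal $\gamma$ and an orientation of the sphere. We label its pseudocircles $1,2,\ldots$ in the order in which $\gamma$ meets them. The side of a pseudocircle that contains the initial point of $\gamma$ is {\em below} it, and the other side is {\em above} it. We traverse each pseudocircle from its point on $\gamma$, keeping the side above it on our left. Thus all pseudocircles leave $\gamma$ on the same side of $\gamma$.

The {\em code} of $i$ lists the pseudocircles that $i$ crosses, in order. Subarrangements inherit the marking, and their codes are obtained by deleting labels. The codes of~\cite{LO,MRS} also carry signs, which the following makes unnecessary.

\begin{observation}\label{obs:first}
Pseudocircles $i<j$ visit their two crossings in the same order. At the first one $i$ crosses $j$ from right to left, and at the second one from left to right.
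\end{observation}

\begin{proof}
Since $i$ starts below $j$, it first crosses $j$ from right to left, and then crosses back. Since $j$ starts above $i$, it first crosses $i$ from left to right. But $j$ crosses $i$ from left to right exactly where $i$ crosses $j$ from right to left.
\end{proof}

The next statement is standard; see~\cite{LO} and~\cite[Section 3]{KMS}.

\begin{proposition}\label{pro:codes}
A marked arrangement of size at least $3$ is determined up to isomorphism by the codes in its triples.
\end{proposition}

\begin{proof}
The order of any two crossings along a pseudocircle can be read from a triple. Observation~\ref{obs:first} says which crossing on $i$ is which crossing on $j$, and gives the cyclic order of the four edges there. So we know the graph of the arrangement and its rotation system. As the graph is connected, these determine the cell complex~\cite[Chapter 3]{MT}.
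\end{proof}

\begin{observation}\label{obs:models}
Each of $\cc1m,\cc2m,\cc3m$ can be marked so that the codes in every triple $i<j<k$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & \text{code of }i & \text{code of }j & \text{code of }k\\ \hline
\cc1m & jkjk & ikik & ijij\\
\cc2m & jkkj & ikki & ijji\\
\cc3m & jkkj & iikk & iijj
\end{array}
\]
\end{observation}

\begin{proof}
Give the plane its usual orientation. In $\cc1m$, circles $i$ and $j$ cross at polar angles $(\theta_i+\theta_j)/2$ and $(\theta_i+\theta_j)/2+\pi$. Let $\gamma$ be the upper half of the unit circle with centre $(2/3,0)$, directed counterclockwise. It crosses $i$ at polar angle $\theta_i/2$, so each code lists the other labels in increasing order, twice.

In $\cc2m$, circles $i$ and $j$ cross at abscissa $(i+j)/(2m)$. Let $\gamma$ be the segment from $(-1,0)$ to $(1,0)$. Each code lists the other labels in increasing and then in decreasing order.

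In $\cc3m$, let $\gamma$ be the segment from $(0,0)$ to $(-m-1,0)$. The curves run clockwise, and the code of $i$ is $11\,22\cdots(i-1)(i-1)$ followed by $(i+1)\cdots m\,m\cdots(i+1)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:ramsey}}

Mark the arrangement using its transversal $\gamma$, and consider a triple $i<j<k$. The starting point of $i$ and its two crossings with $k$ cut $i$ into arcs $i_1,i_2,i_3$, in order of traversal. Likewise $k$ is cut into $k_1,k_2,k_3$ by its starting point and its crossings with $i$. By Observation~\ref{obs:first}, the arcs $i_1$ and $k_1$ end at the same crossing.

The curves $i$ and $k$ divide the sphere into four regions; see Figure~\ref{fig:regions}. The region $B$ below both is bounded by $i_1,k_2,i_3$. The region $T$ above both is bounded by $k_1,i_2,k_3$. The region $X$ below $i$ and above $k$ is bounded by $i_2,k_2$. The fourth region is cut by $\gamma$ into a part $L$ between $i_1$ and $k_1$, and a part $R$ between $i_3$ and $k_3$.

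\begin{figure}[ht!]
\centering
\begin{tikzpicture}
\draw[dashed,->] (0,-0.9)--(0,2.4) node[above] {$\gamma$};
\draw[dashed,->] (9,-0.9)--(9,2.4) node[above] {$\gamma$};
\draw[thick,blue,rounded corners=8] (0,0)--(2,0)--(3.5,1.5)--(5.5,1.5)--(7,0)--(9,0);
\draw[thick,red,rounded corners=8] (0,1.5)--(2,1.5)--(3.5,0)--(5.5,0)--(7,1.5)--(9,1.5);
\node[blue,below] at (1,0) {\small $i_1$};
\node[blue,above] at (4.5,1.5) {\small $i_2$};
\node[blue,below] at (8,0) {\small $i_3$};
\node[red,above] at (1,1.5) {\small $k_1$};
\node[red,below] at (4.5,0) {\small $k_2$};
\node[red,above] at (8,1.5) {\small $k_3$};
\fill (0,0.75) circle (1.5pt) node[left] {$j$};
\fill (9,0.75) circle (1.5pt) node[right] {$j$};
\node at (1.2,0.75) {$L$};
\node at (4.5,0.75) {$X$};
\node at (7.8,0.75) {$R$};
\node at (2.75,2.1) {$T$};
\node at (2.75,-0.6) {$B$};
\end{tikzpicture}
\caption{Pseudocircles $i$ and $k$, cut open along $\gamma$ and traversed from left to right. Pseudocircle $j$ joins the two dots.}
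\label{fig:regions}
\end{figure}

Pseudocircle $j$ leaves $\gamma$ into $L$ and returns to $\gamma$ from $R$. In between it avoids $\gamma$ and changes region four times, each time moving between $\{L,X,R\}$ and $\{B,T\}$. So the sequence of regions it visits, which we call the {\em route} of the triple, has the form
\[
L\,U\,V\,W\,R,\qquad\text{where } U,W\in\{B,T\}\text{ and }V\in\{L,X,R\}.
\]
If $V\ne X$ then $U\ne W$, as otherwise $j$ would cross one pseudocircle four times. This leaves eight routes. Colouring each triple by its route, we obtain a subarrangement $\mm$ of size $m$ in which all triples have the same route $LUVWR$.

We are still free to change the marking of $\mm$. Reversing the orientation of the sphere reverses every pseudocircle, so each route is read backwards with $L$ and $R$ exchanged. Hence we may assume that $V\ne L$. Reversing both $\gamma$ and the orientation of the sphere keeps the direction of every pseudocircle, reverses the order of the labels, and exchanges above with below. This exchanges $B$ with $T$ and fixes $L,X,R$. Hence we may also assume that $U=B$.

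Three routes remain. Each tells us which arcs $j$ crosses, and therefore gives all three codes:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc}
\text{route} & \text{arcs crossed by }j & \text{code of }i & \text{code of }j & \text{code of }k\\ \hline
LBXTR & i_1,\ k_2,\ i_2,\ k_3 & jkjk & ikik & ijij\\
LBXBR & i_1,\ k_2,\ k_2,\ i_3 & jkkj & ikki & ijji\\
LBRTR & i_1,\ i_3,\ k_3,\ k_3 & jkkj & iikk & iijj
\end{array}
\]
These are the three rows of Observation~\ref{obs:models}. By Proposition~\ref{pro:codes}, $\mm$ is isomorphic to $\cc1m$, $\cc2m$, or $\cc3m$, respectively. \qed

\section{An open question}

Erd\H{o}s and Rado~\cite{ER} showed that $r(m)\le 2^{2^{O(m)}}$. Our proof therefore gives Theorem~\ref{thm:main} with $N=2^{2^{O(m)}}$, which improves the bound $2^{2^{O(m^2)}}$ announced in~\cite[Section 5]{MRS}. That paper asks for the best possible bound, and we do not determine it here. Can one take $N=2^{O(m)}$?

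\end{document}
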